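\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Survival probability and conditional limit theorems\\
for multilevel branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a multilevel branching process, individuals are gathered in groups,
groups in larger groups, and so on. An object of any level branches into
copies of itself, contents included. For any number of levels and any
offspring means, and under a second moment assumption, the probability of
survival up to time $t$ is shown to be equivalent to $Ke^{mt}t^{-r}$. Here
$m$ is the minimum of the partial sums of the Malthusian parameters, read from
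the top level down, and $r+1$ is the number of times this minimum is attained.
The constant $K$ contains a universal factor which depends only on $r$. The
Yaglom limit and the process conditioned on remote survival are obtained in
every regime. Critical levels with infinite variance are also treated.
\end{abstract}

\noindent
AMS Subject Classifications: 60J80, 60F05.\\
KEY-WORDS: multilevel branching process; survival probability; Yaglom limit;
reduced tree; $h$-transform; long time behavior.

\section*{Introduction}

This paper deals with the extinction of multilevel branching processes. They
model populations with a nested structure, such as organelles within cells
within colonies, in which reproduction and death take place at each level. Two
individuals of the same group are copied or killed together, so the number of
individuals does not have the branching property. The classical theorems of
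Kolmogorov and Yaglom therefore do not apply.

The study of these processes goes back to Dawson and Hochberg \cite{DH}. For
two levels they computed moments and constructed a continuous-state
approximation. They also obtained asymptotics of the extinction probability of
the total mass and, in the critical case, an analogue of Yaglom's theorem.
Later work is mostly devoted to spatial or multitype versions (see
\cite{Eth,Wu,GHW,DW,DGW}). The particle model with an arbitrary number of
levels is described in \cite[Section 3.2]{Daw}, where it is pointed out that
extinction, and even the classification into subcritical, critical and
supercritical cases, are more complex than for one level. To our knowledge, the
asymptotic behavior of the survival probability was not known for three or more
levels, even when all of them are critical.

We solve this problem for {\bf any number of levels} and {\bf all offspring
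means}. Let $a_1,\dots,a_k$ be the Malthusian parameters of the levels, from
the top down, and let $S_0=0$, $S_j=a_1+\dots+a_j$. If the minimum $m$ of
$S_0,\dots,S_k$ is attained $r+1$ times, then
$$
\PP(\mbox{some individual is alive at time } t)\ \sim\ K\,e^{mt}\,t^{-r}.
$$
The minimizers cut the levels into blocks, $r$ of which are critical. The
constant $K$ is the product of one factor for each block and of a universal
constant $c_r$, which accounts for the interaction between the critical blocks.

The paper is organized as follows. The first section defines the model and
gives two basic estimates. The second section treats the three kinds of blocks
separately. The third section contains the main step, the study of several
critical blocks placed one inside the other (Theorem~\ref{thm:stack}). We round
the branching times of the reduced trees to a grid, once upwards and once
downwards, and show that the two resulting bounds differ only by a time shift.
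No measure-valued limit process is needed, and infinite variances are allowed.
The last section gives, in the general case, the survival probability and the
Yaglom limit (Theorem~\ref{thm:main}) and the process conditioned on remote
survival (Theorem~\ref{thm:Q}).

\section{The model}
\label{sec:model}

The levels are numbered from $1$ (top) to $k$ (bottom). A configuration is a
finite collection of objects of level $1$. For $j<k$, each object of level $j$
contains a finite, possibly empty, collection of objects of level $j+1$. The
objects of level $k$ are called \emph{individuals}. The whole configuration is
regarded as the only object of level $0$.

Each object of level $j$ is replaced at rate $\gamma_j>0$, inside its
container, by a random number $\xi_j\geq0$ of copies of itself and of all its
contents. All clocks and offspring numbers are independent. At such an event,
the object and each object inside it have $\xi_j$ children, one in each copy.
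We assume $\EE\xi_j<\infty$ and put
$$
a_j=\gamma_j(\EE\xi_j-1),\qquad \beta_j=\gamma_j\EE[\xi_j(\xi_j-1)],\qquad
S_j=a_1+\dots+a_j,\qquad S_0=0 .
$$
The resulting Markov chain $(X_t)$, with filtration $({\cal F}_t)$, is called a
\emph{system}. Unless otherwise stated it starts from the \emph{standard
state}, which has one object at each level. For $i\leq j$, we denote by $(i,j]$
the system built in the same way from the levels $i+1,\dots,j$ alone.

The rates do not depend on the contents of the objects. This has two
consequences.
\begin{description}
\item[\textmd{(P1)}] If an object is deleted, with its contents and all their
  descendants, what remains evolves according to the same rules. In particular,
  in any configuration, the descendants of a given individual evolve like the
  individuals of the system started from the standard state.
\item[\textmd{(P2)}] The levels $1,\dots,j$ evolve as the system $(0,j]$. Given
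  their evolution, the contents along any line of descent of objects of level
  $j$ evolve as the system $(j,k]$. When two such lines separate, their
  contents go on independently from the same configuration.
\end{description}
By (P2) and induction on $k$, there is no explosion. Let $N_t$ be the number of
individuals at time $t$, and
$$
q(t)=\PP(N_t>0),\qquad W_t=e^{-S_kt}N_t .
$$
Then $W$ is a martingale with mean one. We write $q_U$, $N^U$, $W^U$ for the
same quantities in another system $U$. For the empty system they are equal to
$1$. The letter $C$ denotes a finite constant which may change from line to
line.

\begin{dfn}
A system has \emph{Yaglom limit} $Y$ if, conditionally on $N_t>0$, the variable
$q(t)W_t=N_t/\EE(N_t\mid N_t>0)$ converges in law to $Y$ as $t\to\infty$, and
$0<Y<\infty$ a.s.
\end{dfn}

\begin{lem}
\label{lem:cut}
Let $U=(0,j]$ and $L=(j,k]$. For $0\leq s\leq t$,
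\begin{equation}
\label{eq:cut}
q_U(t)\,q_L(t)\ \leq\ q(t)\ \leq\ e^{S_js}\,q_U(t-s)\,q_L(s).
\end{equation}
\end{lem}

\paragraph{Proof}
We condition on $U$ and use (P2). If some object of level $j$ is alive at time
$t$, choose one. It contains an individual with probability $q_L(t)$, which
gives the lower bound. Next, let $Z_{s,t}$ be the number of objects of level $j$
alive at time $s$ which have descendants at time $t$. By (P1),
\begin{equation}
\label{eq:Z}
\EE Z_{s,t}=e^{S_js}q_U(t-s).
\end{equation}
If $N_t>0$, one of these objects contains an individual at time $s$, and each
of them does so with probability $q_L(s)$.\hfill$\Box$\bigskip

In the rest of this section, and in Sections~\ref{sec:elem}
and~\ref{sec:general}, we assume that
\begin{equation}
\label{eq:H}
0<\beta_j<\infty,\qquad 1\leq j\leq k .
\end{equation}
An ordered pair of individuals is of \emph{class} $j$ if $j$ is the largest
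level at which they lie in the same object. Class $k$ means that the two
individuals are equal. Consider a pair of class $l$. An event with $\xi$ copies
at a shared object of level $i\leq l$ replaces it by $\xi$ pairs of class $l$
and $\xi(\xi-1)$ pairs of class $i-1$. An event at one of the two objects of a
level $i>l$ replaces it by $\xi$ pairs of class $l$. Hence, if
$e^{2S_kt}M_j(t)$ is the mean number of pairs of class $j$ at time $t$,
\begin{equation}
\label{eq:M}
M_j'=-S_jM_j+\beta_{j+1}\sum_{l>j}M_l,\qquad M_j(0)={\bf 1}_{\{j=k\}},
\qquad 0\leq j\leq k,
\end{equation}
the last term being absent for $j=k$. The pairs which descend from a given pair
satisfy the same equations, with the corresponding initial condition.

Let $m=\min_{0\leq j\leq k}S_j$, and let $j_0<j_1<\dots<j_r$ be the indices at
which this minimum is attained. The matrix of (\ref{eq:M}) is triangular, and
its largest eigenvalue $-m$ has multiplicity $r+1$. Therefore
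\begin{equation}
\label{eq:L2}
\EE W_t^2=\sum_{j=0}^kM_j(t)\leq C(1+t)^re^{-mt}.
\end{equation}

\section{Three elementary cases}
\label{sec:elem}

\begin{dfn}
A system is a \emph{subcritical block} if $S_k<S_j$ for $0\leq j<k$. It is a
\emph{supercritical block} if $S_j>0$ for $1\leq j\leq k$. It is a
\emph{critical block} if $S_k=0$ and $S_j>0$ for $0<j<k$.
\end{dfn}

In this section we mark each individual alive at the final time independently
with probability $\theta\in(0,1]$. The probability that some individual is
marked at time $t$ is
$$
u(t)=\EE\big[1-(1-\theta)^{N_t}\big],
$$
and $u=q$ when $\theta=1$.

\subsection{Subcritical and supercritical blocks}

\begin{prop}
\label{prop:noncrit}
\begin{description}
\item[\textmd{(a)}] For a subcritical block, $e^{-S_kt}q(t)$ decreases to a
  positive limit, and there is a Yaglom limit.
\item[\textmd{(b)}] For a supercritical block, $q(t)$ decreases to a positive
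  limit, $W_t$ converges in $L^2$, and there is a Yaglom limit.
\end{description}
\end{prop}

\paragraph{Proof}
In both cases $r=0$. By (\ref{eq:L2}) and the Cauchy--Schwarz inequality,
$q(t)\geq1/\EE W_t^2\geq e^{mt}/C$.

(a) Here $m=S_k$. By (P1) and a union bound over the individuals alive at time
$s$, we have $u(t+s)\leq e^{ms}u(t)$. Thus $e^{-mt}u(t)$ decreases for every
$\theta$, and its limit is positive for $\theta=1$. Hence the generating
function of $N_t$ given $N_t>0$ converges. The conditional means $e^{mt}/q(t)$
converge too, so the conditional laws converge to a probability on
$\{1,2,\dots\}$. This gives the Yaglom limit.

(b) Here $m=0$, so $W$ is bounded in $L^2$ and converges to some $W_\infty$
with mean one. By (P1), $\PP(W_\infty>0\mid{\cal F}_t)\geq\PP(W_\infty>0)>0$ on
$\{N_t>0\}$. By L\'evy's zero-one law, $W_\infty>0$ a.s.\ on the event of
survival. The Yaglom limit is $q(\infty)W_\infty$ conditioned on this
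event.\hfill$\Box$

\subsection{Critical blocks}

For an object $x$ of level $1$, let $N_x$ be the number of individuals in $x$.

\begin{thm}
\label{thm:block}
For a critical block,
$$
q(t)\sim\frac1{bt},\qquad\mbox{where}\quad
b=\frac{\beta_1}2\prod_{j=1}^{k-1}\Big(1+\frac{\beta_{j+1}}{S_j}\Big),
$$
and the Yaglom limit is exponential with mean one. Moreover:
\begin{description}
\item[\textmd{(D)}] The mean of $\sum_xN_x^2$, where $x$ runs over the objects
  of level $1$ alive at time $t$, is bounded in $t$. Two distinct individuals
  of the same object of level $1$ both have descendants after a time $t$ with
  probability at most $Cq(t)^2$.
\end{description}
\end{thm}

\paragraph{Proof of Theorem~\ref{thm:block}}
In (\ref{eq:M}) we now have $M_k=1$. By downward induction, $M_j(t)$ converges
for each $0<j<k$, and
$\sum_{l\geq j}M_l(\infty)=(1+\beta_{j+1}/S_j)\sum_{l>j}M_l(\infty)$. Hence
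\begin{equation}
\label{eq:Mcrit}
\sum_{j\geq1}M_j(t)\leq C,\qquad M_0(t)\sim2bt,\qquad
\EE[N_t(N_t-1)]\leq Ct .
\end{equation}
The first bound is the first half of (D). The second half is the case
$\theta=1$ of the following lemma, which is proved below.

\begin{lem}
\label{lem:pair}
The following bounds hold with constants independent of $\theta$.
\begin{description}
\item[\textmd{(i)}] $(\theta^{-1}+Ct)^{-1}\leq u(t)\leq\min(\theta,C/(1+t))$.
\item[\textmd{(ii)}] Two distinct individuals of the same object of level $1$
  both have marked descendants after a time $t$ with probability at most
  $Cu(t)^2$.
\end{description}
\end{lem}

We are going to prove the analogue of the basic estimate of Kesten, Ney and
Spitzer \cite{KNS}:
\begin{equation}
\label{eq:basic}
\sup_{0<\theta\leq1}\Big|\frac1{u(t)}-\frac1\theta-bt\Big|=o(t).
\end{equation}
Taking $\theta=1$ then gives $q(t)\sim1/(bt)$. Taking
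$\theta=1-e^{-\lambda q(t)}$ gives $u(t)/q(t)\to\lambda/(1+\lambda)$, which
identifies the Yaglom limit.

Fix $A>0$. Let $\Xi$ be the number of individuals alive at time $A$ which have
a marked descendant at time $t+A$. Then $\EE\Xi=u(t)$ and $\PP(\Xi>0)=u(t+A)$.
Distinct objects of level $1$ evolve independently. So, by (\ref{eq:Mcrit}) and
Lemma~\ref{lem:pair}~(ii),
\begin{equation}
\label{eq:up}
u(t)-u(t+A)=\EE(\Xi-1)^+\leq\tfrac12\EE[\Xi(\Xi-1)]
\leq\big(\tfrac12M_0(A)+C\big)u(t)^2,
\end{equation}
where $C$ does not depend on $A$.

For the converse bound, let $x$ be an object of level $1$ alive at time $A$.
Let $v_x$ be the probability, given ${\cal F}_A$, that one of its individuals
has a marked descendant. By inclusion--exclusion,
$$
N_xu(t)-CN_x^2u(t)^2\leq v_x\leq N_xu(t).
$$
As $t\to\infty$, $u(t)\to0$ uniformly in $\theta$. Hence, a.s.,
$$
\EE\big[(\Xi-1)^+\mid{\cal F}_A\big]\geq\sum_xv_x-1+\prod_x(1-v_x)
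=\Big(\frac12\sum_{x\neq x'}N_xN_{x'}+o(1)\Big)u(t)^2 .
$$
Apply Fatou's lemma along any sequence of pairs $(t,\theta)$ with $t\to\infty$.
This gives $u(t)-u(t+A)\geq(\frac12M_0(A)-o(1))u(t)^2$, uniformly in $\theta$.
Together with (\ref{eq:up}), it shows that for $t\geq t_0(A)$ and all $\theta$,
$$
\Big|\frac1{u(t+A)}-\frac1{u(t)}-\frac{M_0(A)}2\Big|\leq C+1 .
$$
We sum these inequalities, and use $0\leq1/u(t)-1/\theta\leq Ct$ for
$t\leq t_0(A)+A$. The left side of (\ref{eq:basic}), divided by $t$, thus has
upper limit at most $|M_0(A)/(2A)-b|+(C+1)/A$. Letting $A\to\infty$ proves
(\ref{eq:basic}).\hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:pair}}
\textbf{(i)} The number of marked individuals has mean $\theta$ and, by
(\ref{eq:Mcrit}), second moment at most $\theta+C\theta^2t$. This gives the
lower bound and $u(t)\leq\theta$. With some probability $\varepsilon>0$, the
only event before time $1$ is a branching at level $1$ into at least two
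copies. The equality in (\ref{eq:up}), with $A=\theta=1$, then yields
$q(t)-q(t+1)\geq\varepsilon q(t)^2$. Hence $1/q(t+1)\geq1/q(t)+\varepsilon$,
and $u(t)\leq q(t)\leq C/(1+t)$.

\textbf{(ii)} By (i), $u(t)$ is comparable to $(\theta^{-1}+t)^{-1}$, so
$u(t-s)\leq C(1+s)u(t)$ for $s\leq t$. Consider the pairs which descend from the
given pair and whose two members still lie in the same object of level $1$.
Their classes are in $\{1,\dots,k-1\}$. By (\ref{eq:M}), their mean number at
time $s$ is at most $Ce^{-\varepsilon s}$ for some $\varepsilon>0$. Each of them
produces pairs of class $0$ at mean rate $\beta_1$, and the members of a pair of
class $0$ have independent futures. Two lines of descent leading to marked
individuals either stay in the same object of level $1$ up to time $t$, or are
separated at some time $s\leq t$. The probability in (ii) is therefore at most
$$
Ce^{-\varepsilon t}u(0)^2+C\int_0^te^{-\varepsilon s}u(t-s)^2\,ds
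\leq Cu(t)^2 .
$$
\hfill$\Box$

\section{Nested critical systems}
\label{sec:stack}

In this section only first moments are assumed.

\begin{dfn}
A system is \emph{regular} if $S_k=0$, if $q(t)$ is regularly varying with a
negative index, if it has a Yaglom limit, and if it satisfies \textup{(D)}.
\end{dfn}

By Theorem~\ref{thm:block}, critical blocks which satisfy (\ref{eq:H}) are
regular.

\begin{thm}
\label{thm:stack}
Suppose that the levels can be divided into $r$ consecutive regular systems
$B_1,\dots,B_r$, listed from the top down, with survival probabilities
$\rho_1,\dots,\rho_r$. Then there is a constant $c\in[1,\infty)$ such that
$$
q(t)\sim c\,\rho_1(t)\cdots\rho_r(t),
$$
and the whole system has a Yaglom limit. This limit and the constant $c$ depend
only on the indices of regular variation and the Yaglom limits of
$B_1,\dots,B_r$.
\end{thm}

\subsection{Systems indexed by a genealogy}

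A \emph{genealogy} $\tau$ of length $t$ consists of a finite set of leaves, a
weight $w_\ell\in(0,\infty]$ for each leaf $\ell$, and a right-continuous family
of partitions $\Pi(s)$, $0\leq s<t$, of the set of leaves, which become finer as
$s$ increases. It is \emph{planted} if $\Pi(0)$ has a single cell.

To run a system along $\tau$, we attach to each leaf a process $X^\ell$ started
from the standard state. The processes of two leaves coincide as long as these
leaves are in the same cell, and different cells evolve independently. We put
$$
F(\tau)=\EE\Big[1-\exp\Big(-\sum_\ell w_\ell N^\ell_t\Big)\Big],
$$
where $N^\ell_t$ is the number of individuals of $X^\ell_t$ and
$\infty\cdot0=0$. All functionals are taken to vanish on the empty genealogy.

Running a system $U$ along $\tau$ produces a random genealogy $R_U\tau$, which
is a reduced tree in the sense of \cite{FS}. Its leaves are the pairs made of a
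leaf $\ell$ of $\tau$ and an individual of $X^\ell_t$, and they inherit the
weight $w_\ell$. Two of them are in the same cell at time $s$ if this holds for
the underlying leaves of $\tau$ and the two individuals have the same ancestor
at time $s$. If $\tau$ is planted, then $R_U\tau$ is planted or empty. When a
system is made of upper levels $U$ and lower levels $L$, property (P2) reads
\begin{equation}
\label{eq:comp}
F(\tau)=\EE\,F_L(R_U\tau).
\end{equation}

Fix a step $\Delta>0$. A \emph{grid genealogy} with $n$ steps is a planted
genealogy of length $n\Delta$ such that $\Pi$ is constant on each interval
$[i\Delta,(i+1)\Delta)$. For a planted genealogy $\tau$ of length $n\Delta$, let
$[\tau]$ be the grid genealogy whose partition on $[i\Delta,(i+1)\Delta)$ is
$\Pi(i\Delta)$. If $\tau$ is a grid genealogy with $n\geq2$ steps, removing the
first step leaves grid genealogies $\tau_1,\dots,\tau_d$ with $n-1$ steps, one
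for each cell of $\Pi(\Delta)$. For a functional $G\geq0$ we define
$$
\Theta G(\tau)=\sum_{h=1}^dG(\tau_h).
$$

In a grid genealogy we may merge the leaves which lie in the same cell of the
last partition, and add their weights. This changes none of the functionals used
below. A grid genealogy is then given by its \emph{shape} $\sigma$, a finite
rooted tree with $n$ generations, and by the weights $w$ of the leaves of
$\sigma$.

Now run a regular system $B$, with survival probability $\rho$, along
$\tau=(\sigma,w)$. After merging, a leaf of $[R_B\tau]$ is an individual which
is alive at time $(n-1)\Delta$ in the branch of some leaf $\ell$ of $\sigma$ and
has descendants there at time $n\Delta$. We label it by $(\ell,z)$, where $z$ is
$\rho(\Delta)$ times the number of these descendants. Its weight is
$w_\ell z/\rho(\Delta)$. The shape $\sigma'$ of $[R_B\tau]$, with these labels,
is called the \emph{outcome}.

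The nonempty outcomes lie in a Polish space $E_\sigma$ defined recursively. For
$n=1$ it is $(0,\infty)$. For $n\geq2$ it is the space of nonzero finite point
measures on the disjoint union of $E_{\sigma_1},\dots,E_{\sigma_d}$, with the
weak topology. Let $\mu^\Delta_\sigma$ be the law of the outcome, restricted to
$E_\sigma$. Since $\tau$ is planted, its total mass is at most $\rho(\Delta)$.

Theorem~\ref{thm:stack} rests on two lemmas, which are proved in
Section~\ref{sec:lemmas}.

\begin{lem}
\label{lem:round}
Consider a system with $S_k=0$. For every planted genealogy $\tau$ of length
$n\Delta$, we have $F([\tau])\leq F(\tau)$. If $n\geq2$, we also have
$F(\tau)\leq\Theta F([\tau])$.
\end{lem}

\begin{lem}
\label{lem:outcome}
For a regular system and a fixed shape $\sigma$, the measure
$\mu^\Delta_\sigma/\rho(\Delta)$ converges weakly as $\Delta\to\infty$ to a
finite measure $\mu_\sigma$ on $E_\sigma$. This measure depends only on $\sigma$
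and on the Yaglom limit of the system.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:stack}}

\noindent\underline{Two bounds which differ by a time shift.}\\
For $0\leq i\leq r$, let $F_i$ be the functional $F$ of the system made of
$B_{i+1},\dots,B_r$. In particular $F_r(\tau)=1-\exp(-\sum_\ell w_\ell)$. On grid
genealogies we define
$$
T_iG(\tau)=\EE\,G([R_{B_i}\tau]),\qquad G_r=F_r,\qquad G_{i-1}=T_iG_i .
$$
The key point is that, on grid genealogies with at least two steps,
\begin{equation}
\label{eq:commute}
T_i\Theta=\Theta T_i .
\end{equation}
Indeed, $\Theta G([R_{B_i}\tau])$ is a sum over $h\in\{1,\dots,d\}$ and over the
individuals of $B_i$ alive at time $\Delta$. Each term is the value of $G$ on the
grid genealogy of the descendants of this individual along $\tau_h$. By (P1), its
conditional mean given the past at time $\Delta$ is $T_iG(\tau_h)$. The mean
number of individuals is one, and (\ref{eq:commute}) follows.

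By (\ref{eq:comp}) and Lemma~\ref{lem:round}, we have $T_iF_i\leq F_{i-1}$, and
$F_{i-1}\leq T_i\Theta F_i$ when there are at least two steps. The operators
$T_i$ and $\Theta$ preserve order. Downward induction and (\ref{eq:commute})
therefore give
$$
G_i\leq F_i\leq\Theta^{r-i}G_i ,
$$
the second inequality being valid when there are more than $r-i$ steps.

Let $I_n$ be the shape with $n$ generations and a single leaf, and let
$\phi(t,w)=\EE[1-e^{-wN_t}]$. Then $F_0(I_n,w)=\phi(n\Delta,w)$ and
$\Theta G(I_{n+1},w)=G(I_n,w)$. We have thus proved that
\begin{equation}
\label{eq:sandwich}
\phi((n+r)\Delta,w)\ \leq\ G_0(I_n,w)\ \leq\ \phi(n\Delta,w).
\end{equation}

\noindent\underline{The limit $\Delta\to\infty$ for a fixed number of steps.}\\
Put $\pi_i=\rho_{i+1}(\Delta)\cdots\rho_r(\Delta)$ and
$\hat G^\Delta_i(\sigma,w)=G_i(\sigma,\pi_iw)/\pi_i$. The definition of $T_i$
becomes
\begin{equation}
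\label{eq:rec}
\hat G^\Delta_{i-1}(\sigma,w)=\int_{E_\sigma}
\hat G^\Delta_i\big(\sigma',(w_\ell z)\big)\,
\frac{d\mu^\Delta_\sigma}{\rho_i(\Delta)} .
\end{equation}
Here $\mu^\Delta_\sigma$ refers to $B_i$, and a leaf of $\sigma'$ with label
$(\ell,z)$ receives the weight $w_\ell z$. In particular
$0\leq\hat G^\Delta_i\leq1$.

We claim that there are functions $\hat G_i$ such that
$\hat G_i^\Delta(\sigma,w^\Delta)\to\hat G_i(\sigma,w)$ whenever
$\Delta\to\infty$ and $w^\Delta\to w$ coordinatewise in $(0,\infty]$. This is
clear for $i=r$. Suppose it holds for $i$. Along a convergent sequence in
$E_\sigma$, the shape and the labels $\ell$ are eventually constant and the
labels $z$ converge in $(0,\infty)$. Hence the integrand of (\ref{eq:rec}), with
$w^\Delta$ in place of $w$, converges along every such sequence. By
Lemma~\ref{lem:outcome} and the extended continuous mapping theorem, the integral
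converges, which is the claim for $i-1$.

This type of convergence forces the limit to be continuous. Thus
$g_n(\lambda)=\hat G_0(I_n,\lambda)$ is continuous and nondecreasing on
$(0,\infty]$, and bounded by $1$. It depends only on the Yaglom limits of the
$B_i$.\medskip

\noindent\underline{The limit $n\to\infty$.}\\
The function $\bar\rho=\rho_1\cdots\rho_r$ is regularly varying, with index
$-\delta$ say. For $\lambda\in(0,\infty]$, let $g^-(\lambda)$ and $g^+(\lambda)$
be the lower and upper limits of $\phi(t,\lambda\bar\rho(t))/\bar\rho(t)$ as
$t\to\infty$. We use (\ref{eq:sandwich}) first with $\Delta=t/n$ and then with
$\Delta=t/(n+r)$. Since $g_n$ is nondecreasing, this gives
\begin{equation}
\label{eq:gn}
n^\delta g_n(\lambda n^{-\delta})\ \leq\ g^-(\lambda)\ \leq\ g^+(\lambda)
\ \leq\ (n+r)^\delta g_n(\lambda n^{-\delta}).
\end{equation}
The case $n=1$ shows that $g^+$ is bounded, and the two extreme terms differ by
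the factor $(1+r/n)^\delta$. Hence $g^-=g^+=:g$, and $g$ is the uniform limit of
$n^\delta g_n(\lambda n^{-\delta})$. In particular $g$ is continuous on
$(0,\infty]$.

For $\lambda=\infty$ we get $q(t)/\bar\rho(t)\to c:=g(\infty)$, and $c\geq1$ by
(\ref{eq:cut}). The Laplace transform of $\bar\rho(t)N_t$ given $N_t>0$ converges
to $1-g(\lambda)/c$. This function tends to $1$ as $\lambda\to0$, because
$g(\lambda)\leq\lambda$. It tends to $0$ as $\lambda\to\infty$, by continuity.
It is therefore the Laplace transform of a law on $(0,\infty)$.\hfill$\Box$

\subsection{Proofs of the two lemmas}
\label{sec:lemmas}

\paragraph{Proof of Lemma~\ref{lem:round}}
We first show that refining the partitions can only increase $F$. Comparisons of
this kind between tree-indexed processes are studied in \cite{PP}. The
correlation inequality that we use is due to Harris \cite{Har}; we recall the
argument since our state space is infinite.

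Call a function $f$ of the configuration \emph{decreasing} if $f(x)\leq f(x')$
whenever $x'$ is obtained from $x$ by deleting an object. By (P1), the semigroup
$(P_s)$ of the system preserves this property. Let $f$ and $g$ be decreasing,
with values in $[0,1]$. The processes $P_{s-v}f(X_v)$ and $P_{s-v}g(X_v)$,
$0\leq v\leq s$, are bounded martingales with paths of finite variation. Each
jump of $X$ is a deletion or can be undone by deletions, so the jumps of the two
martingales have the same sign. Their covariation is thus nonnegative, and
$P_s(fg)\geq P_sf\,P_sg$. By induction,
\begin{equation}
\label{eq:harris}
P_s(f_1\cdots f_d)\geq P_sf_1\cdots P_sf_d
\end{equation}
for decreasing functions $f_h$ with values in $[0,1]$.

Consider two genealogies with the same leaves and weights, such that $\Pi(s)$ is
finer than $\tilde\Pi(s)$ for every $s$. Cut $[0,t)$ into finitely many intervals
on which both families are constant. Replace $\tilde\Pi$ by $\Pi$ on one interval
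at a time, starting with the last one. Each intermediate family is a genealogy.

Consider the replacement on $[s_0,s_1)$, and a cell of $\tilde\Pi(s_0)$ which
splits into the cells $D_1,\dots,D_d$ of $\Pi(s_0)$. Let $f_h(x)$ be the
conditional mean of $\exp(-\sum_{\ell\in D_h}w_\ell N^\ell_t)$, given that the
configuration carried by $D_h$ at time $s_1$ is $x$. This function is the same
before and after the replacement, and it is decreasing by (P1). Given the past at
time $s_0$, the mean of $\exp(-\sum_\ell w_\ell N_t^\ell)$ is a product over the
cells of $\tilde\Pi(s_0)$. The replacement changes the factor of our cell from
the left side of (\ref{eq:harris}) to its right side, with $s=s_1-s_0$. So $F$
does not decrease. In particular $F([\tau])\leq F(\tau)$.

For the second inequality, first shorten $\tau$ to the length $(n-1)\Delta$.
Since the $N^\ell$ are martingales, Jensen's inequality shows that $F$ does not
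decrease; infinite weights are handled by monotone convergence. Next, on each
interval $[i\Delta,(i+1)\Delta)$ with $i\leq n-2$, replace $\Pi(s)$ by the finer
partition $\Pi((i+1)\Delta)$. Again $F$ does not decrease, and the result is
$[\tau]$ without its first step. By subadditivity of $x\mapsto1-e^{-x}$, its
functional is at most $\Theta F([\tau])$.\hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:outcome}}
Let $\nu$ be the law of the Yaglom limit. We argue by induction on the number $n$
of generations. For $n=1$ the statement holds with $\mu_\sigma=\nu$.

We need a simple fact. Let $\eta$ be a finite point process with $|\eta|$ points
and intensity measure $\chi$, and let $e=\EE[|\eta|(|\eta|-1)]$. Then
$\PP(|\eta|\geq2)\leq e$. The law of the point of $\eta$, restricted to the event
$|\eta|=1$, differs from $\chi$ by a measure of mass
$\EE[|\eta|;|\eta|\geq2]\leq e$. The same holds for a Poisson process with
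intensity $\chi$, for which $e=|\chi|^2$. So the total variation distance between
$\eta$ and this Poisson process is at most $C(e+|\chi|^2)$.

Let $n\geq2$, and condition on the configuration at time $\Delta$. For an object
$x$ of level $1$ and $h\leq d$, let $\eta_{x,h}$ be the point process of the
nonempty outcomes produced along $\sigma_h$ by the individuals of $x$. These point
processes are independent, and the outcome for $\sigma$ is their sum. By (P1),
the intensity of $\eta_{x,h}$ is $N_x\mu^\Delta_{\sigma_h}$, which has mass at
most $N_x\rho(\Delta)$. An individual contributes a point only if it has
descendants after a further time $\Delta$. By (D), the second factorial moment of
$|\eta_{x,h}|$ is therefore at most $CN_x^2\rho(\Delta)^2$.

Hence the outcome is within total variation distance
$C\rho(\Delta)^2\sum_xN_x^2$ of a Poisson process with intensity
$$
\rho(\Delta)N_\Delta\sum_{h=1}^d\frac{\mu^\Delta_{\sigma_h}}{\rho(\Delta)} .
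$$
By (D) again, the mean of this error is $O(\rho(\Delta)^2)=o(\rho(\Delta))$. The
event $N_\Delta>0$ has probability $\rho(\Delta)$, and conditionally on it the
law of $\rho(\Delta)N_\Delta$ converges to $\nu$. The law ${\cal P}_\chi$ of a
Poisson process depends continuously on its finite intensity $\chi$. The
induction hypothesis now gives the result, with
\begin{equation}
\label{eq:mu}
\mu_\sigma=\int_0^\infty
{\cal P}_{z(\mu_{\sigma_1}+\dots+\mu_{\sigma_d})}\big|_{E_\sigma}\ \nu(dz).
\end{equation}
\hfill$\Box$

\subsection{The universal constants}

Let $c_r$ and $V_r$ denote the constant and the Yaglom limit of
Theorem~\ref{thm:stack} when all the indices are $-1$ and all the Yaglom limits
are exponential with mean one. We put $c_0=1$ and $V_0=1$. Clearly $c_1=1$.

\begin{prop}
\label{prop:cr}
We have $2^{-r}r!\leq c_r\leq r^r$, and $c_r^{1/r}/r$ converges to a positive
limit as $r\to\infty$.
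\end{prop}

\paragraph{Proof}
Take $r$ levels with $a_j=0$ and $\beta_j=2$, so that $q(t)\sim c_rt^{-r}$. By
(\ref{eq:M}), $\EE N_t^2\sim2^rt^r/r!$, and the lower bound follows from
$q(t)\geq1/\EE N_t^2$. Next take $r+r'$ such levels, and apply (\ref{eq:cut})
with $j=r$ and $s=tr'/(r+r')$. This shows that the sequence $c_r/r^r$ is
submultiplicative. The upper bound follows from $c_1=1$, and the convergence from
Fekete's lemma.\hfill$\Box$

\begin{rem}
\textup{By (\ref{eq:gn}), $n^rg_n(\infty)\leq c_r\leq(n+r)^rg_n(\infty)$ for
every $n$, and $g_n(\infty)$ is given by (\ref{eq:rec}) and (\ref{eq:mu}). When
$\nu$ is exponential, $\mu_\sigma$ has mass $D/(1+D)$, where $D$ is the sum of the
masses of the $\mu_{\sigma_h}$. This mass is thus the effective conductance of the
planted tree $\sigma$ with unit resistances, in line with the relation between
survival and conductance found by Lyons \cite{Ly}. For $r=n=2$ we obtain
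$$
c_2\geq4\sum_{d\geq1}2^{-d-1}\frac d{d+1}=4(1-\log2)>1 .
$$
So the survival probability is not equivalent to the product of those of the
blocks.}\hfill$\diamondsuit$
\end{rem}

Theorem~\ref{thm:stack} also covers infinite variances. Consider a single level
whose offspring number $\xi$ has mean one and satisfies
\begin{equation}
\label{eq:slack}
\EE(1-s)^\xi-(1-s)=s^{1+\alpha}\Lambda(s),
\end{equation}
with $0<\alpha\leq1$ and $\Lambda$ slowly varying at $0$. By Zolotarev's theorem
\cite{Zo} (see \cite{Sl} for discrete time), its survival probability is
regularly varying with index $-1/\alpha$, and it has a Yaglom limit with Laplace
transform $1-(1+\lambda^{-\alpha})^{-1/\alpha}$. Property (D) is trivial for one
level. Such a level is therefore regular, and we obtain the following result.

\begin{cor}
Suppose that each level $j$ has offspring mean one and satisfies
\textup{(\ref{eq:slack})} with exponent $\alpha_j$. Let $\rho_j$ be its own
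survival probability. Then
$q(t)\sim c(\alpha_1,\dots,\alpha_k)\,\rho_1(t)\cdots\rho_k(t)$, and there is a
Yaglom limit which depends only on $(\alpha_1,\dots,\alpha_k)$.
\end{cor}

\section{The general case}
\label{sec:general}

We come back to an arbitrary system which satisfies (\ref{eq:H}). Recall that
$j_0<\dots<j_r$ are the indices at which $S_j$ attains its minimum $m$. Then
$(0,j_0]$ is a subcritical block or is empty, each $(j_{i-1},j_i]$ is a critical
block, and $(j_r,k]$ is a supercritical block or is empty. By
Section~\ref{sec:elem}, the following constants are positive and finite:
$$
\kappa=\lim_{t\to\infty}e^{-mt}q_{(0,j_0]}(t),\qquad
p=\lim_{t\to\infty}q_{(j_r,k]}(t),
$$
$$
b_i=\frac{\beta_{j_{i-1}+1}}2\prod_{j_{i-1}<j<j_i}
\Big(1+\frac{\beta_{j+1}}{S_j-m}\Big),\qquad 1\leq i\leq r .
$$
Let $Y^-$ and $Y^+$ be the Yaglom limits of $(0,j_0]$ and $(j_r,k]$. The Yaglom
limit of an empty system is $1$.

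\subsection{Survival probability and Yaglom limit}

\begin{thm}
\label{thm:main}
As $t\to\infty$,
$$
q(t)\ \sim\ \frac{c_r\,\kappa\,p}{b_1\cdots b_r}\ e^{mt}\,t^{-r}.
$$
The system has the Yaglom limit $Y^-V_rY^+$, where the three factors are
independent. In particular, it survives forever with positive probability if and
only if $S_j>0$ for all $1\leq j\leq k$.
\end{thm}

\paragraph{Proof of Theorem~\ref{thm:main}}
We attach the two non-critical blocks by means of the following lemma, which is
proved afterwards.

\begin{lem}
\label{lem:glue}
Let $U=(0,j]$ and $L=(j,k]$ have Yaglom limits $Y_U$ and $Y_L$, and let
$q_U(t)\,\EE(W^U_t)^2$ be bounded. Suppose that, for some $s=s(t)\in[0,t]$,
\begin{equation}
\label{eq:glue}
e^{S_js}q_U(t-s)\sim q_U(t),\qquad q_L(s)\sim q_L(t),\qquad
\EE|W^L_t-W^L_s|\to0 .
\end{equation}
Then $q(t)\sim q_U(t)q_L(t)$, and the whole system has the Yaglom limit
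$Y_UY_L$, with independent factors.
\end{lem}

By Theorems~\ref{thm:block} and~\ref{thm:stack}, the system $L=(j_0,j_r]$
satisfies $q_L(t)\sim c_r/(b_1\cdots b_rt^r)$ and has the Yaglom limit $V_r$.

We first apply the lemma to the system $(0,j_r]$, with this $L$, with $U=(0,j_0]$
and with $s=t-\sqrt t$. There is nothing to prove if $U$ or $L$ is empty.
Otherwise, the moment bound and the first condition in (\ref{eq:glue}) follow
from Proposition~\ref{prop:noncrit}~(a) and (\ref{eq:L2}). The second condition
is clear. For the third one, consider the equations (\ref{eq:M}) for $L$. The
derivative of $\EE(W^L_t)^2$ is a linear combination of the $M_l$ with $l\geq1$.
These functions solve a closed triangular system whose largest eigenvalue is $0$,
with multiplicity $r$. So the derivative is $O(t^{r-1})$. The martingale
increment $W^L_t-W^L_s$ vanishes when $N^L_s=0$, and therefore
$$
\big(\EE|W^L_t-W^L_s|\big)^2\leq q_L(s)\big(\EE(W^L_t)^2-\EE(W^L_s)^2\big)
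\leq Ct^{-r}\,t^{r-1}\sqrt t\ \longrightarrow\ 0 .
$$
This proves the theorem for $(0,j_r]$.

We then apply the lemma with $U=(0,j_r]$, $L=(j_r,k]$ and $s=\sqrt t$. We have
just shown that $q_U(t)$ is equivalent to a constant times $e^{mt}t^{-r}$. Since
$S_{j_r}=m$, this gives the first condition in (\ref{eq:glue}) and, with
(\ref{eq:L2}), the moment bound. The two other conditions follow from
Proposition~\ref{prop:noncrit}~(b).\hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:glue}}
The equivalent of $q(t)$ follows from (\ref{eq:cut}) and (\ref{eq:glue}).

For an object $y$ of level $j$ alive at time $t$, let $(W^y_v)_{v\leq t}$ be the
martingale $W^L$ of the contents along its line of descent. Then
$W_t=e^{-S_jt}\sum_yW^y_t$. Choose one such object $y_0$, in a way which depends
only on $U$. Put $\tilde W_t=W^U_tW^{y_0}_t$, and $\tilde W_t=0$ if there is no
such object. On the event $Z_{s,t}=1$, all the variables $W^y_s$ are equal.
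Conditioning on $U$, we get
$$
\EE|W_t-\tilde W_t|\leq2\,\EE|W^L_t-W^L_s|+2\,\EE[W^U_t;Z_{s,t}\geq2].
$$
By (\ref{eq:Z}) and (\ref{eq:glue}),
$\PP(Z_{s,t}\geq2)\leq\EE Z_{s,t}-q_U(t)=o(q_U(t))$. The moment bound and the
Cauchy--Schwarz inequality then show that $\EE|W_t-\tilde W_t|\to0$. Hence, for
$\lambda>0$,
$$
\EE\big[1-e^{-\lambda q(t)W_t}\mid N_t>0\big]
=\frac1{q(t)}\,\EE\big[1-e^{-\lambda q(t)\tilde W_t}\big]+o(1).
$$
By (P2), $\tilde W_t$ has the law of the product of independent copies of $W^U_t$
and $W^L_t$. Since $q\sim q_Uq_L$, the right side converges to
$\EE[1-e^{-\lambda Y_UY_L}]$.\hfill$\Box$

\begin{rem}
\textup{The order of the levels matters. With three levels and $\alpha>0$, the
parameters $(a_1,a_2,a_3)=(\alpha,0,-\alpha)$, $(0,\alpha,-\alpha)$,
$(-\alpha,\alpha,0)$ and $(-\alpha,0,\alpha)$ all give $\EE N_t=1$. The survival
probabilities are respectively of order $t^{-1}$, $t^{-2}$, $e^{-\alpha t}$ and
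$t^{-1}e^{-\alpha t}$. When all $k$ levels are critical,
$q(t)\sim c_k\prod_{j=1}^k2/(\beta_jt)$.}\hfill$\diamondsuit$
\end{rem}

\subsection{The process conditioned on remote survival}

For an object $y$ of level $j_r$, let $p_y$ be the probability that the system
$(j_r,k]$, started from the contents of $y$, has individuals at all times. If
$j_r=k$, then $p_y=1$. For a configuration $x$, put
$$
H(x)=\sum_yp_y,
$$
where the sum runs over the objects of level $j_r$ of $x$. As for
Galton--Watson processes \cite{LN} and multitype Dawson--Watanabe processes
\cite{CR}, a ratio limit for survival probabilities identifies the conditioned
process as an $h$-transform.

\begin{thm}
\label{thm:Q}
For every $s\geq0$, uniformly in $A\in{\cal F}_s$,
$$
\lim_{t\to\infty}\PP(A\mid N_{s+t}>0)
=\EE\Big[{\bf 1}_A\,\frac{e^{-ms}H(X_s)}p\Big].
$$
\end{thm}

\paragraph{Proof}
Let $U=(0,j_r]$ and $L=(j_r,k]$. We have to show that
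$$
D_t=\frac{\PP(N_{s+t}>0\mid{\cal F}_s)}{q(s+t)}
$$
converges in $L^1$ to $D=e^{-ms}H(X_s)/p$. Clearly $\EE D_t=1$. By (P2) and the
Markov property of $L$, we also have $\EE D=1$.

Let $y$ be an object of level $j_r$ alive at time $s$. Let $q^y(t)$ be the
conditional probability that its individuals have descendants at time $s+t$. Let
$q^y_L$ be the survival probability of $L$ started from the contents of $y$. By
(P1) and the proof of Lemma~\ref{lem:cut},
$$
q^y(t)\leq e^{mv}q_U(t-v)\,q^y_L(v),\qquad 0\leq v\leq t .
$$
With $v=0$ this gives $q^y(t)\leq q_U(t)$. With $v=\sqrt t$, it gives
$\limsup_tq^y(t)/q_U(t)\leq p_y$, by Theorem~\ref{thm:main} applied to $U$. The
same theorem shows that $q(s+t)\sim p\,e^{ms}q_U(t)$. Summing over $y$, we obtain
$\limsup_tD_t\leq D$ and $D_t\leq CN^U_s$. By dominated convergence,
$\EE|D_t-D|=2\,\EE(D_t-D)^+\to0$.\hfill$\Box$

\end{document}
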